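\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Directed Percolation with Different Flavors:\\ Unidirectionality and a Variable Crossover Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Directed percolation with many species (colors) is studied for arbitrary ratios of the diffusion constants (flavors). We calculate in closed form the two-loop renormalization group functions of the interspecies couplings, which were known only for a single flavor. For every ratio a pair of species has exactly two stable fixed points, and both are unidirectional. This confirms a conjecture of Janssen. Their domains of attraction include predator--prey couplings for which a first order transition had been conjectured. The crossover exponent $\Phi$ of a linear coupling, equal to $1$ for a single flavor, varies continuously with the ratio at order $\varepsilon^2$. In the general linearly coupled model, the multicolored fixed point is stable if the source species diffuses faster than the species it feeds. In the opposite case it is unstable and its time-reversed image is stable. For a single flavor, cross diffusion is shown to be marginal rather than irrelevant.
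\end{abstract}

\maketitle

\section{Introduction}

A population that reproduces, competes and dies by local rules can pass continuously from survival to extinction. With one order parameter and no further symmetry or conservation law, this transition is expected to belong to the class of directed percolation (DP) \cite{Ja81,Gr82,Hin00}. The corresponding field theory is the Gribov process, or Reggeon field theory. Its exponents are known analytically to second order in $\varepsilon=4-d$ \cite{BrDa74,Ja81} and numerically to third order \cite{Adz23}.

Janssen \cite{Ja97,Ja01} extended the theory to several species, called colors, each with its own absorbing state. Colors with the same diffusion constant form a flavor. In this multicolored directed percolation (MDP) every color keeps the DP exponents, and the new physics lies in the couplings between colors. At one loop these have a line of fixed points, so that two loops are needed to find the asymptotic behavior. Janssen did this calculation for a single flavor. He found that only the ends of the line are stable. There, one color acts on the other without feedback. He also related MDP to the linearly coupled model of T\"auber, Howard, Hinrichsen and Goldschmidt (THHG) \cite{THH98,GHHT99}, and proved that its crossover exponent is $\Phi=1$ to all orders, again for a single flavor \cite{Ja99,Ja01}.

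Equal diffusion constants are a fine tuning. All colors have the same dynamic exponent, so the ratio of two diffusion constants tends to a nonuniversal number under renormalization. For different flavors unidirectionality was left as a conjecture in Secs.~IV and V of \cite{Ja01}. Continuity covers only ratios close to one, and the known stability exponent is proportional to the small number $1-3\ln\frac43\approx0.137$. To our knowledge the general case has remained open. The subject is reviewed in \cite{JT05}. Later field-theoretic work has dealt with strong linear coupling \cite{De04} and with linear coupling plus feedback \cite{NP05,HB26}, which are different problems.

Here we solve the problem for an arbitrary ratio $\rho=\lambda_2/\lambda_1$ of the diffusion constants. The exponents that we obtain at two loops are all expressed by the function
\begin{equation}
H(t)=\frac{t+1}{t-1}\ln\frac{1+t}{2}-(1+2t)\ln\frac{2(1+t)}{1+2t}\ .
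\label{H}
\end{equation}
Our results are the following.
\begin{enumerate}
\item Both unidirectional fixed points are stable for every $\rho$, and there are no other stable ones. If color 1 is the autonomous one, the slow exponent is
\begin{equation}
\phi=\frac{\varepsilon^2}{18}\,\Omega(\rho)+O(\varepsilon^3)\ ,\qquad
\Omega(t)=\frac2t H(t)+(1-t)H(1/t)>0\ .
\label{phi}
\end{equation}
\item These fixed points also attract predator--prey couplings with $u_{12}+u_{21}<0$, contrary to a second conjecture in Sec.~V of \cite{Ja01}.
\item If color 2 is autonomous and feeds color 1 linearly, then
\begin{equation}
\Phi(\rho)=1-\frac{\varepsilon^2}{36}\,\frac{\rho-1}{\rho}\,H(\rho)+O(\varepsilon^3)\ .
\label{Phi}
\end{equation}
\item Within the general THHG model this fixed point is stable for $\rho>1$ and unstable for $\rho<1$. At $\rho=1$ cross diffusion is marginal, which corrects the statement of full stability in \cite{Ja99,Ja01}.
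\end{enumerate}
These are results of renormalized perturbation theory, for fixed $\rho$ and sufficiently small $\varepsilon>0$.

Section II defines the model, and Sec.~III gives its renormalization to two loops. The fixed points are found in Sec.~IV and the global flow in Sec.~V. Sections VI and VII treat the linear coupling and the THHG model. The last section discusses the results. The diagrams are evaluated in three appendices.

\section{The model}

The densities $n_\alpha({\bf x},t)$ obey Langevin equations with diffusion, linear growth or decay, bilinear competition, and independent noises whose variance is proportional to $n_\alpha$. With response fields $\tilde n_\alpha$, the dynamic functional is \cite{Ja01}
\begin{equation}
{\cal J}=\int dt\,d^dx\sum_\alpha\tilde n_\alpha\Big(\partial_t+\lambda_\alpha(\tau_\alpha-\nabla^2)
+\frac{\lambda_\alpha}{2}\sum_\beta g_{\alpha\beta}n_\beta-\frac{\lambda_\alpha g_\alpha}{2}\tilde n_\alpha\Big)n_\alpha\ .
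\label{J}
\end{equation}
The dimensionless couplings are $u_{\alpha\beta}\propto\mu^{-\varepsilon}g_{\alpha\beta}g_\beta$, and $u_\alpha=u_{\alpha\alpha}$.

We take the following facts from Secs.~III--V of \cite{Ja01}. A vertex function depends only on the colors of its external legs, so it is enough to study two colors. The factors $Z_s,Z_\lambda,Z_\tau,Z_g$ that renormalize the terms of a single color are those of the Gribov process. In minimal subtraction their Wilson functions $\gamma_i=\mu\partial_\mu\ln Z_i$ and the stable fixed point are
\begin{equation}
\begin{gathered}
\gamma_s=-\frac u4+O(u^2)\ ,\qquad \gamma_\lambda=-\frac u8+O(u^2)\ ,\qquad u_*=\frac{2\varepsilon}{3}+O(\varepsilon^2)\ ,\\
\gamma_\tau=-\frac u2+\frac{5u^2}{16}+O(u^3)\ ,\qquad \gamma_g=-u+\frac{7u^2}{8}+O(u^3)\ .
\end{gathered}
\label{known}
\end{equation}
Furthermore $\mu\partial_\mu\ln\lambda_\alpha=(\gamma_s-\gamma_\lambda)(u_\alpha)$ and $1/\nu=2-\gamma_\lambda(u_*)+\gamma_\tau(u_*)$. If $Z_{12}$ is the counterterm factor of the vertex $\tilde n_1n_1n_2$, and $\gamma_{12}$ its Wilson function, then
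\begin{equation}
\mu\partial_\mu\ln u_{12}=-\varepsilon+\gamma_\lambda(u_1)+\gamma_\lambda(u_2)+\gamma_s(u_2)-\gamma_g(u_2)-\gamma_{12}\ .
\label{beta12}
\end{equation}
The one-species flow is recovered by replacing $\gamma_{12}$ with $\gamma_g$.

It is convenient to use the variables
\begin{equation}
a=\frac{\lambda_1}{\lambda_1+\lambda_2}\ ,\qquad b=1-a\ ,\qquad \rho=\frac ba\ ,\qquad x=a\,u_{12}\ ,\qquad y=b\,u_{21}\ .
\end{equation}
The exchange of the two colors acts as $u_1\leftrightarrow u_2$, $x\leftrightarrow y$, $\rho\to1/\rho$. We choose the time unit so that $\lambda_1=a$ and $\lambda_2=b$, and rescale the fields so that the noise terms read $-\frac12\tilde n_\alpha^2n_\alpha$. The other interactions are then
\begin{equation}
\tfrac12V_1\tilde n_1n_1^2+\tfrac12V_2\tilde n_2n_2^2+(X\tilde n_1+Y\tilde n_2)n_1n_2\ ,\qquad
V_1=a^2u_1,\quad V_2=b^2u_2,\quad X=\frac{bx}{2},\quad Y=\frac{ay}{2}\ .
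\label{vertices}
\end{equation}

\section{Renormalization and two-loop calculation}

We read diagrams backward in time, starting from the external $\tilde n$-leg. A line may branch as $1\to11$, $2\to22$, $1\to12$ or $2\to21$, with the factors $-V_1$, $-V_2$, $-X$ and $-Y$. Two lines of equal color may merge, with the factor $1$. At zero temperatures and external frequencies, each interval between successive vertices contributes the inverse of the sum of $\lambda_\alpha q^2$ over the internal lines present.

The vertex $\tilde n_1n_1n_2$ has one triangle diagram at one loop. Its three colorings contribute $u_1/2\varepsilon$, $y/2\varepsilon$ and $x/2\varepsilon$ to $Z_{12}$. At two loops there are eleven diagrams. Their topologies are those of \cite{Ja01}, but now the integrals depend on the coloring. They are calculated in Appendices A and B, with the result
\begin{equation}
Z_{12}=1+\frac{u_1+x+y}{2\varepsilon}+\frac{R_{12}}{8\varepsilon^2}-\frac{F_{12}}{16\varepsilon}+\cdots\ ,\qquad
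\gamma_{12}=-\frac{u_1+x+y}{2}+\frac{F_{12}}{8}+\cdots\ .
\label{Z12}
\end{equation}
The coefficients are
\begin{align}
R_{12}={}&4u_1^2+2(x+y)^2+\frac{11-b}{4}u_1x+\frac{5+b}{4}u_2x+\frac{13+a}{4}u_1y+\frac{3-a}{4}u_2y\ ,
\label{R12}\\
F_{12}={}&\tfrac52u_1^2+A(1/\rho)\,x^2+A(\rho)\,y^2+[B(\rho)+B(1/\rho)]\,xy\nonumber\\
&+[B(\rho)+E(\rho)]\,u_1x+C(1/\rho)\,u_2x+[A(\rho)+C(\rho)]\,u_1y+E(1/\rho)\,u_2y\ .
\label{F12}
\end{align}
With the abbreviations
\begin{equation}
L=\ln\frac43\ ,\qquad l(t)=\ln\frac{2}{1+t}\ ,\qquad h(t)=(1+2t)\ln\frac{2(1+t)}{1+2t}\ ,
\end{equation}
the four functions read
\begin{align}
A(t)&=2-\frac2tH(t)\ ,\qquad B(t)=2+\frac{t-1}{t}H(t)\ ,
\label{AB}\\
C(t)&=2-\frac{27}{8}L-\frac{3t+1}{8(t+1)}L-\frac{2t+1}{2(t^2-1)}\ln\frac{2t+1}{3}+\frac{2(h-l)-3(1+t)L}{t-1}\ ,
\label{C}\\
E(t)&=1-h+l+\frac{2t+1}{4(t+1)}\ln\frac{2t+1}{4}\ .
\label{E}
\end{align}
All singularities at $t=1$ are removable.

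Two checks are available. First, $A(1)=6L$, $B(1)=2$, $C(1)=\frac32-\frac{21}{8}L$ and $E(1)=1-\frac{27}{8}L$. For one flavor and $u_1=u_2=u$ we therefore have
\begin{equation}
F_{12}=\tfrac52u^2+\tfrac32L\,(u_{12}^2+u_{21}^2)+u_{12}u_{21}+\big(\tfrac94-3L\big)uu_{12}+\tfrac54uu_{21}\ .
\end{equation}
This reproduces all simple poles of Janssen's factor $Z_u^{(12)}=Z_{12}Z_g$.

Second, $\gamma_{12}$ is finite only if $R_{12}=(u_1+x+y)^2+2(\beta^{(1)}_{u_1}+\beta^{(1)}_x+\beta^{(1)}_y)$, where $\beta^{(1)}$ denotes the one-loop part of a flow function. Including the flow of $a$, Eq.~(\ref{beta12}) gives
\begin{equation}
\beta_{u_1}^{(1)}=\tfrac32u_1^2\ ,\qquad \beta_x^{(1)}=\tfrac18x\big[(3-b)u_1+(5+b)u_2+4(x+y)\big]\ ,
\end{equation}
and $\beta_y^{(1)}$ follows by exchange. The sum of the diagrams, Eq.~(\ref{R12}), satisfies this condition for every $\rho$.

\section{Renormalization group analysis and unidirectionality}

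Both $u_1$ and $u_2$ flow to $u_*$, independently of $x$ and $y$. Once they are equal, $\rho$ does not flow. We now set $u_1=u_2=u=u_*$ and use $u$ instead of $\varepsilon$ as the small parameter. Equation (\ref{beta12}) becomes
\begin{equation}
\mu\partial_\mu x=xG_1\ ,\qquad \mu\partial_\mu y=yG_2\ ,\qquad
G_1=\gamma_g-\gamma_{12}=\frac{x+y-u}{2}+\frac{7u^2-F_{12}}{8}+\cdots\ ,
\label{flow}
\end{equation}
with $G_2$ given by exchange. The infrared limit is $\mu\to0$.

At one loop $G_1=G_2$, and $x+y=u$ is the known line of fixed points. The motion along it is governed by $\mu\partial_\mu\ln|x/y|=G_1-G_2$. In this difference the functions $C$ and $E$ cancel, as do all terms without a factor $u$. Since $B(1/t)-A(t)=\Omega(t)$, we obtain
\begin{equation}
G_1-G_2=\frac u8\Big[\Omega(\rho)\,y-\Omega(1/\rho)\,x+O\big((|x|+|y|)(u+|x|+|y|)\big)\Big]\ .
\label{diff}
\end{equation}

The form of the remainder holds to all orders, for two reasons. At $u=0$ every diagram of the vertex $\tilde n_1n_1n_2$ begins with the branching $X$. Replacing it by $Y$ gives the corresponding diagram of $\tilde n_2n_1n_2$, so that $Z_{12}=Z_{21}$. At $x=y=0$, only diagrams with one $X$ and no $Y$ contribute to $Z_{12}$. The lines of color 2 are then attached to the rest by a single line, which must be external in an irreducible diagram. Hence $Z_{12}=Z_\tau=Z_{21}$. Thus $G_1-G_2$ is divisible by $u$ and vanishes at $x=y=0$.

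Everything now depends on the sign of $\Omega$. The two terms of Eq.~(\ref{H}) are the integrals over $0\le s\le1$ of $(1+t)/[1+t+(1-t)s]$ and $(1+2t)/(1+2t+s)$. Subtracting the integrands, we find
\begin{equation}
H(t)=\int_0^1\frac{2t^2s\,ds}{[1+s+t(1-s)]\,[1+s+2t]}>0\ .
\label{Hint}
\end{equation}
This proves $\Omega(t)>0$ for $t\le1$. For $t>1$ we compare Eq.~(\ref{Hint}) with
\begin{equation}
t^2H(1/t)=\int_0^1\frac{2t^2s\,ds}{[t(1+s)+1-s]\,[t(1+s)+2]}\ .
\end{equation}
Here the first bracket is at least as large as the first bracket of Eq.~(\ref{Hint}), and the second is at least half as large as the second. Hence $t^2H(1/t)\le2H(t)$, and $\Omega(t)\ge H(1/t)>0$. {\em The function $\Omega$ is positive for every ratio of the diffusion constants.}

We can now list the fixed points. From here to the end of Sec.~V, the $G_i$ may be truncated at any order beyond one loop. We work in a square $|x|,|y|\le y_0$ that is small but independent of $\varepsilon$, and abbreviate $\Omega=\Omega(\rho)$, $\bar\Omega=\Omega(1/\rho)$.
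\begin{enumerate}
\item The decoupled fixed point D, $x=y=0$, is repulsive in both directions.

\item On the axis $x=0$, the function $G_2$ has exactly one zero,
\begin{equation}
y_*=u+\tfrac14\big[A(\rho)+C(\rho)+B(1/\rho)+E(1/\rho)-\tfrac92\big]u^2+O(u^3)\ .
\end{equation}
We call this point U$_1$, because color 1 is autonomous there. The stability matrix is triangular. Its eigenvalues are $y\partial_yG_2=u/2+O(u^2)$ and $G_1=u^2\Omega/8+O(u^3)$, where we used Eq.~(\ref{diff}). Both are positive, and the second is Eq.~(\ref{phi}). At $\rho=1$ it reduces to Janssen's value $(1-3L)\varepsilon^2/9$.

\item In the same way the axis $y=0$ carries one stable point U$_2$, with slow exponent $u^2\bar\Omega/8$.

\item Off the axes we need $G_1=0$ and $8(G_1-G_2)/u=0$. Both functions are regular at $u=x=y=0$, where their Jacobian with respect to $(x,y)$ is $(\Omega+\bar\Omega)/2\neq0$. By the implicit function theorem there is exactly one solution in the square,
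\begin{equation}
{\rm S}:\qquad (x,y)=\frac{u}{\Omega+\bar\Omega}\,(\Omega,\bar\Omega)+O(u^2)\ .
\end{equation}
To leading order its stability matrix has trace $u/2$ and determinant $-uxy(\Omega+\bar\Omega)/16$. It is a saddle, with negative eigenvalue $-(\varepsilon^2/18)\,\Omega\bar\Omega/(\Omega+\bar\Omega)$.
\end{enumerate}
Thus U$_1$ and U$_2$ are the only stable fixed points for every $\rho$. A difference of flavors moves the saddle along the one-loop line, but never to one of its ends.

\section{Global flow and predator--prey couplings}

Consider first mutual competition, $x,y>0$. The axes are invariant, and $G_1>0$ at $x=y_0$ and $G_2>0$ at $y=y_0$. So no trajectory leaves this part of the square. A closed orbit, or a loop from S to itself, would have to enclose a further fixed point, and there is none. By the Poincar\'e--Bendixson theorem every trajectory ends at U$_1$ or U$_2$, except for the stable manifold of S.

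Now let $x<0<y$. Color 1 then profits from color 2 and suppresses it, as a predator does. At one loop all couplings with $x+y<0$ run away. For one flavor it was conjectured in \cite{Ja01} that they lead to first order transitions. We show that the two-loop terms stop the runaway in a wedge whose size does not depend on $\varepsilon$.

Put $r=-x/y$. In this quadrant both terms of Eq.~(\ref{diff}) are positive. For small $y_0$ and $u$ there is therefore a constant $c>0$ with
\begin{equation}
\mu\partial_\mu\ln r\ge c\,u\,(|x|+y)\ ,
\label{rflow}
\end{equation}
so that $r$ decreases toward the infrared. At $u=0$, Eqs.~(\ref{F12}) and (\ref{flow}) give
\begin{equation}
G_2=\frac y2(1-r)-\frac{y^2}{8}q(r)+O(y^3)\ ,\qquad
q(r)=A(1/\rho)r^2-[B(\rho)+B(1/\rho)]r+A(\rho)\ .
\end{equation}
Note that $q(1)=-(\Omega+\bar\Omega)<0$. Choose $r_0<1$ such that $q<q(1)/2$ on $[r_0,1]$, and then choose a small $y_1<y_0/2$. At $y=y_1$ the function $G_2$ is positive for all $0\le r\le1$. For $r\le r_0$ this is due to the first term, and for $r\ge r_0$ to the second. By continuity it stays positive for $0\le r\le1+\kappa$ and all sufficiently small $u$, where $0<\kappa<1$ does not depend on $u$.

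It follows that no trajectory leaves the triangle
\begin{equation}
0<y\le y_1\ ,\qquad -(1+\kappa)\,y\le x\le0\ .
\label{wedge}
\end{equation}
Moreover $y$ stays away from zero along each trajectory, because $G_2\approx-u/2$ near D. Equation (\ref{rflow}) then forces $r\to0$, and the trajectory ends at U$_1$. The same holds for U$_2$ in the opposite quadrant.

The triangle (\ref{wedge}) contains an open set with $x+y<0$. At $\rho=1$ this means $u_{12}+u_{21}<0$, so the conjecture fails for these couplings.

Such a trajectory may cross the line $u_{12}+u_{21}=-2u$, which was identified in \cite{Ja01} as a border of instability. In this quadrant the crossing is harmless. At $\tau_\alpha=0$ the homogeneous rate equations give
\begin{equation}
\frac{d}{dt}(n_1+wn_2)=-\frac12\Big[\lambda_1g_{11}n_1^2+w\lambda_2g_{22}n_2^2+(\lambda_1g_{12}+w\lambda_2g_{21})n_1n_2\Big]\ .
\end{equation}
For $g_{21}>0$ the right side is negative once $w$ is large. The stability criterion of \cite{Ja01} uses only $w=1$, and is sufficient but not necessary.

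For $x,y<0$ the situation is different. Both $G_i$ are negative, the flow leaves the perturbative region, and a first order transition remains possible.

\section{The crossover exponent of the linear coupling}

Let color 2 be autonomous, $y=0$, and let it produce color 1. This adds $-\lambda_1\sigma\,\tilde n_1n_2$ to the integrand of Eq.~(\ref{J}). (Our labels are opposite to those in Secs.~VI and VII of \cite{Ja01}.) The new term is renormalized by a factor $Z_\sigma$. The exponent in the scaling variable $\sigma/|\tau_\alpha|^\Phi$ is
\begin{equation}
\Phi=\nu\,(2-\gamma_\lambda+\gamma_\sigma)=1+\nu\,(\gamma_\sigma-\gamma_\tau)\ ,
\end{equation}
evaluated at U$_2$.

No new integrals are needed. An insertion of $\tilde n_1n_2$ turns a line of color 1 into one of color 2. A branching $X$ has the same effect if its leg of color 1 is external and carries no momentum or frequency. The diagrams for $Z_\sigma$ are therefore those for $Z_{12}$ in which the external leg of color 1 leaves from a branching. At one loop this is the coloring proportional to $x$. At two loops these are diagrams 1--9 of Appendix B with $c=2$. At $y=0$ they give
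\begin{equation}
\gamma_\sigma=-\frac x2+\frac18\Big[A(1/\rho)x^2+C(1/\rho)ux+E(\rho)ux\Big]+\cdots\ .
\end{equation}
Subtracting Eq.~(\ref{Z12}), we get
\begin{equation}
\gamma_\sigma-\gamma_{12}=\frac u2-\frac{5u^2}{16}-\frac{B(\rho)}{8}ux+\cdots\ .
\end{equation}
At U$_2$ we have $\gamma_{12}=\gamma_g$ and $x=u+O(u^2)$. With Eq.~(\ref{known}) it follows that
\begin{equation}
\gamma_\sigma-\gamma_\tau=\frac{u^2}{8}\big[2-B(\rho)\big]+O(u^3)\ .
\end{equation}
Inserting $\nu=\frac12+O(\varepsilon)$ and Eq.~(\ref{AB}) yields Eq.~(\ref{Phi}).

For one flavor the correction vanishes, as Janssen's all-order result requires. Because $H>0$, it vanishes for no other ratio. We have $\Phi<1$ if the source diffuses faster than the species it feeds, and $\Phi>1$ if it diffuses more slowly.

\section{The THHG model}

If color 1 has no absorbing state of its own, further marginal couplings are allowed \cite{THH98,GHHT99,Ja01}. We keep color 2 autonomous and $u_1=u_2=u_*=u$. The most general cubic coupling of the two colors is then
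\begin{equation}
\frac{ub}{2}\,\xi\,\tilde n_1n_1n_2+\frac{ub^3}{2a}\,\varphi\,\tilde n_1n_2^2
-\frac{1}{2a}\,\xi'\,\tilde n_1\tilde n_2n_2-\frac{b}{2a}\,\varphi'\,\tilde n_1^2n_2\ ,
\label{THHG}
\end{equation}
where $\xi=x/u$. We treat this as a field theory and impose no positivity condition on the noise. There are also the bilinear terms $\tilde n_1\partial_tn_2$ and $-D\,\tilde n_1\nabla^2n_2$, the latter being cross diffusion. For $\delta=a-b\ne0$ both can be removed by adding multiples of $n_2$ to $n_1$ and of $\tilde n_1$ to $\tilde n_2$.

We also need the time reversal of \cite{Ja99}, namely $t\to-t$, $n_1\leftrightarrow-\tilde n_2$, $n_2\leftrightarrow-\tilde n_1$. After a rescaling of the fields it maps the linear coupling to itself and exchanges
\begin{equation}
a\leftrightarrow b\ ,\qquad \xi\leftrightarrow\xi'\ ,\qquad \varphi\leftrightarrow\varphi'\ .
\label{reversal}
\end{equation}

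Let a dot denote the infrared derivative $-u^{-1}\mu\partial_\mu$, and put $\eta=\varphi+\xi\xi'$, $\eta'=\varphi'+\xi\xi'$. The one-loop flow, derived in Appendix C, is
\begin{align}
\dot\xi&=\tfrac12\xi(1-\xi-\xi')-a\eta'+2aQ\ ,\qquad
\dot\varphi=-(\xi+\xi')\varphi-\xi\xi'-\frac{\xi\eta'}{2b}+P+\frac{\xi}{b}Q\ ,
\label{THHGflow}\\
P&=\frac{(2a-b)\eta+a\eta'+\delta^2\xi\xi'}{8\delta}\ ,\qquad Q=\frac{\eta+\eta'}{4}-P\ .
\label{PQ}
\end{align}
The equations for $\xi'$ and $\varphi'$ follow from Eq.~(\ref{reversal}), which also exchanges $P$ and $Q$. The MDP fixed point U$_2$ lies at $\xi=1$, $\xi'=\varphi=\varphi'=0$. Its time-reversed image U$_2'$ lies at $\xi'=1$, $\xi=\varphi=\varphi'=0$.

We linearize about U$_2$. The $\xi$-axis is invariant and has the stable eigenvalue $u/2$. The other three variables form a closed system,
\begin{equation}
\dot\eta=\Big(\frac1{4b}-1-b\Big)\eta-\frac{\eta'}{4b}-\frac{1+b}{b}\,\delta P\ ,\qquad
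\dot\eta'=\Big(\frac14-b\Big)\eta-\frac34\eta'-\delta P\ ,\qquad
\dot\xi'=-b\eta+2bP\ .
\end{equation}
In the variables $(\eta,\eta',\delta^2\xi')$ the stability matrix is
\begin{equation}
\frac u8\begin{pmatrix}7+5b&(3-b^2)/b&(1+b)/b\\ 5b&7-b&1\\ 2b\delta(2-5b)&-2ab\delta&-2b\delta\end{pmatrix}.
\end{equation}
Its eigenvalues $u\omega$ satisfy $\omega^3-c_1\omega^2+c_2\omega-c_3=0$, with
\begin{equation}
c_1=\frac{7+b+2b^2}{4}\ ,\qquad c_2=\frac{15+8b+20b^2}{32}\ ,\qquad c_3=\frac{(b-a)(1+3b)}{32}\ .
\label{cubic}
\end{equation}
For $b>a$ all $c_i$ are positive, and $c_1c_2>\frac{105}{128}>\frac18>c_3$. By the Routh--Hurwitz criterion all roots then have positive real part. For $b<a$ we have $c_3<0$, and there is a negative root.

Hence {\em U$_2$ is stable if the source is the faster species, and unstable if it is the slower one.} By time reversal the opposite holds for U$_2'$, whose crossover exponent is $\Phi(1/\rho)$. For $\rho\neq1$ the two points are inequivalent, since $\Phi-1$ has opposite signs at them. At the stable one,
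\begin{equation}
\Phi=1-\frac{\varepsilon^2}{36}\Big(1-\frac1R\Big)H(R)+O(\varepsilon^3)\ ,\qquad R=\max(\rho,1/\rho)\ .
\label{Phistable}
\end{equation}
This is smaller than $1$ for all $R>1$ and has a cusp at $\rho=1$.

For $\delta\to0$ the roots of the cubic are $\frac32$, $\frac12$ and $-\frac{5}{48}\delta+O(\delta^2)$. The zero eigenvalue at $\delta=0$ persists to all orders, as we now show. Retain $D$ as a coupling, and apply Janssen's $\alpha$-transformation in the form
\begin{equation}
n_1\to n_1+n_2\ ,\qquad \tilde n_2\to\tilde n_2-\tilde n_1\ .
\end{equation}
At $\delta=0$ the value $\xi=1$ of U$_2$ is exact (Sec.~VI of \cite{Ja01}), and direct substitution shows that the transformation maps U$_2'$ onto U$_2$. For $\delta\ne0$ it also generates the cross diffusion $D=\delta$. So two curves of fixed points pass through the one-flavor point, one with $D=0$ and one with $D=\delta$. The difference of their tangents is a null vector of the stability matrix. It changes $D$ but not $\delta$. It is not redundant, because an $\alpha$-transformation leaves $D$ unchanged at $\delta=0$.

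After the redundant direction is removed, the center manifold has the coordinates $\delta$ and $D$. On it $\dot\delta=0$, and $\dot D$ vanishes on both curves. The quadratic part of $\dot D$ is therefore proportional to $D(\delta-D)$, and the small root fixes the coefficient. At one loop,
\begin{equation}
\dot D=\frac{5}{48}\,D\,(\delta-D)+\cdots\ .
\label{Dflow}
\end{equation}
The two fixed points exchange their stability at $\delta=0$. For a single flavor, positive cross diffusion decays only logarithmically, and negative cross diffusion is marginally relevant.

The full stability reported in \cite{Ja99,Ja01} can be traced to one equation. In the notation of Eq.~(14) of \cite{Ja99}, it begins $4\beta_{w_2}=8(w_2-u_*)w_2+4u_*(w_1+w_1')+\cdots$. On the MDP subspace this gives twice the correct one-loop function. Our Eq.~(\ref{THHGflow}) with $a=b$ and $P=Q=(\eta+\eta')/8$, which is the scheme of that paper, gives the coefficients $4$ and $2$ in place of $8$ and $4$.

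With this replacement, Eqs.~(14) and (17) of \cite{Ja99} provide an independent check. In the variables $(w_1+w_1')/u$, $w_2/u$ and $b_{\rm J}=2D$, their stability matrix is
\begin{equation}
\frac u8\begin{pmatrix}8&4&-12\\2&6&-8\\-1&-1&2\end{pmatrix},
\end{equation}
with eigenvalues $0$, $u/2$ and $3u/2$. The right and left null vectors are $(1,1,1)$ and $(1,1,10)$. Projecting the quadratic terms on them gives $\mu\partial_\mu b_{\rm J}=5u\,b_{\rm J}^2/96$, in agreement with Eq.~(\ref{Dflow}).

\section{Discussion}

Unidirectionality does not require equal diffusion constants. The couplings of different pairs flow independently. A population of $N$ colors with arbitrary flavors therefore has exactly $2^{N(N-1)/2}$ stable perturbative fixed points at given ratios, one for each orientation of the pairs. These are the tournaments of \cite{Ja01}, and cyclic ones survive even if the colors differ greatly in mobility.

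The interspecies exponents, however, are not those of a single universality class. They vary along a line of fixed points labeled by $\rho$. Some values of the closed formulas are given below.
\begin{center}
\begin{tabular}{c|ccccc}
$\rho$&$1/5$&$1/2$&$1$&$2$&$5$\\ \hline
$H(\rho)$&0.012&0.052&0.137&0.305&0.691\\
$18\phi/\varepsilon^2$&0.669&0.361&0.274&0.253&0.230\\
$36(\Phi-1)/\varepsilon^2$&0.047&0.052&0&$-0.152$&$-0.553$
\end{tabular}
\end{center}
The crossover to unidirectionality remains very slow for moderate ratios. Since $H(t)\simeq\ln(t/2)-1$ for large $t$, the expansion is not uniform at extreme ratios.

Equations (\ref{Phi}) and (\ref{Phistable}) apply to different situations. Suppose that a weak reaction $2\to1+2$ is added to an MDP model at U$_2$. The extra couplings in Eq.~(\ref{THHG}) then vanish together with $\sigma$, and their exponents are only of order $\varepsilon$. In this case Eq.~(\ref{Phi}) governs the crossover for every $\rho$. If instead $\sigma$ is tuned to zero while the extra couplings remain, Eq.~(\ref{Phistable}) applies within the domain of attraction of the stable point.

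We have determined that domain only near $\rho=1$, through Eq.~(\ref{Dflow}), and have not classified all fixed points of Eq.~(\ref{THHGflow}). The limit $\sigma\to\infty$ and the nature of the transition for mutually beneficial species lie outside the present calculation.

\appendix

\section{Two-loop integrals}

We normalize loop integrals as $\int_p=2\int_0^\infty p^{3-\varepsilon}dp$, followed by an angular average. This differs from the convention of \cite{Ja01} by a factor $1+O(\varepsilon)$ per loop. At two loops that amounts to a rescaling of $\mu$ and does not affect the $Z$-factors.

The poles are extracted by infrared rearrangement \cite{Vl80}. Each diagram has at most one divergent subdiagram. Let $k$ be the loop momentum left after contracting it (either one, if there is none), and $p$ the other. After subtraction of the subdivergence, poles arise only from $k\to\infty$. We may therefore set temperatures, external momenta and frequencies to zero, and restrict $k>\mu=1$. By homogeneity the inner integral, including its weight, has the form
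\begin{equation}
k^{-4-\varepsilon}\Big(\frac{2r}{\varepsilon}+f+O(\varepsilon)\Big)\ .
\end{equation}
The $k$-integration gives a factor $1/\varepsilon$, and the counterterm diagram adds $-(2r/\varepsilon)(2/\varepsilon)$. The contribution to $Z_{12}$ is thus $2r/\varepsilon^2-f/\varepsilon$. Hence $R_{12}=16\sum r$ and $F_{12}=16\sum f$.

From now on $k^2=1$, and terms of order $\varepsilon$ are dropped. We write
\begin{equation}
[\alpha_1,\alpha_2,\alpha_3]=\alpha_1+\alpha_2p^2+\alpha_3({\bf p}+{\bf k})^2\ ,\qquad
\Delta=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1\ .
\end{equation}
Completing the square and using $\int_p(p^2+M)^{-1}=-M(2/\varepsilon-\ln M)$, we find
\begin{equation}
\int_p\frac{1}{[\alpha,c,c]}=-\frac{2\alpha+c}{8c^2}\Big(\frac2\varepsilon-\ln\frac{2\alpha+c}{4c}\Big)\ .
\label{I1}
\end{equation}
One Feynman parameter and $\int_p(p^2+M)^{-2}=2/\varepsilon-1-\ln M$ give
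\begin{equation}
\int_p\frac{1}{p^2[\alpha_1,\alpha_2,\alpha_3]}=\frac{2/\varepsilon+K}{\alpha_2+\alpha_3}\ ,\qquad
K=1-\ln\frac{\alpha_1+\alpha_3}{\alpha_2+\alpha_3}-\frac{\Delta}{\alpha_3^2}\ln\frac{(\alpha_1+\alpha_3)(\alpha_2+\alpha_3)}{\Delta}\ .
\label{I2}
\end{equation}
Finally,
\begin{equation}
\Theta=\int_p\frac{1}{p^2({\bf p}+{\bf k})^2[\alpha_1,\alpha_2,\alpha_3]}
=\sum_{\rm cyclic}\frac{1}{\alpha_3}\ln\frac{(\alpha_1+\alpha_3)(\alpha_2+\alpha_3)}{\Delta}\ .
\label{I3}
\end{equation}
To verify this, note that the $\alpha_3$-derivative of the integral equals the $\alpha_1$-derivative of Eq.~(\ref{I2}). The latter is $-\alpha_3^{-2}\ln[(\alpha_1+\alpha_3)(\alpha_2+\alpha_3)/\Delta]$, which is also the $\alpha_3$-derivative of the cyclic sum. Both sides vanish for $\alpha_3\to\infty$.

The functions $K$ and $\Theta$ are homogeneous of degree $0$ and $-1$. We need only the values
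\begin{equation}
K(t,1,1)=K_+(t)\ ,\quad K(1,t,1)=K_-(t)\ ,\quad K_\pm=1-h\pm l\ ,\qquad \Theta(1,1,t)=\frac{h-l}{t}\ .
\end{equation}
Two brackets that differ in one entry are separated by partial fractions. This reduces every integrand below to Eqs.~(\ref{I1})--(\ref{I3}).

\section{Two-loop vertex diagrams}

A two-loop diagram has three branchings and two mergings. Let $\sf B_1$ be the first branching. By irreducibility the last vertex is a merging, which emits one of the two external $n$-legs.

Suppose that the other leg leaves from a branching $\sf E$. Removing $\sf E$ gives one of the two selfenergy diagrams, whose lines are
\[
\text{nested: }\ \sf B_1B_2,\ B_1M_2,\ M_1M_2,\ B_2M_1,\ B_2M_1;\qquad
\text{\rm crossed: }\ B_1B_2,\ B_1M_1,\ B_2M_1,\ B_2M_2,\ M_1M_2 .
\]
Diagrams 1--4 have $\sf E$ on the four inequivalent lines of the nested diagram, in the order listed. Diagrams 5--9 have it on the five lines of the crossed diagram, in the order listed. If instead both legs leave from mergings, there are two irreducible diagrams,
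\[
10:\ \sf B_1B_2,\ B_1B_3,\ B_2M_1,\ B_2M_2,\ B_3M_1,\ B_3M_2;\qquad
{\rm 11}:\ B_1B_2,\ B_1M_2,\ B_2B_3,\ B_2M_1,\ B_3M_1,\ B_3M_2 .
\]

The letters $c,e,e',m$ denote both a color and its diffusion constant, and $c$ is always the color at $\sf M_2$. The weight of a coloring is the product of its branching amplitudes divided by $X$. The integrands ${\cal I}_j$ include the symmetry factor and the sum over time orderings. We write $d_j$ for $16$ times the weighted inner integral.

{\em Diagrams 1, 2, 3, 5, 6.} Let $e$ be the color entering $\sf E$; the internal line leaving $\sf E$ has color $c$. The colorings are $(e,c)=(1,1),(2,1),(1,2)$. For these we put $v=u_1,y,x$ and $t=e/c=1,\rho,1/\rho$, respectively. The weight is $\frac12c(e+c)v$ times $c^2u_c$, except in diagram 3, where the second factor is $e^2u_e$. The integrands are
\begin{align}
{\cal I}_1&=\frac{1}{8c^2(e+c)[c,c,c]}\ ,\qquad
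{\cal I}_3=\frac{1}{4c(e+c)^2[c,e,e]}\ ,\qquad
{\cal I}_5=\frac{1}{4c^2(e+c)p^2[c,c,c]}\ ,\nonumber\\
{\cal I}_2&=\frac{1}{4c(e+c)}\Big\{\frac{1}{2c[c,c,c]}+\frac{1}{[e,c,c][c,c,c]}+\frac{1}{(e+c)[e,c,c]}\Big\}\ ,\nonumber\\
{\cal I}_6&=\frac{1}{2c(e+c)p^2[c,c,c]}\Big\{\frac1{2c}+\frac{1}{[e,c,c]}\Big\}\ .
\end{align}
For each coloring they give
\begin{align}
d_1&=-\frac38u_cv\Big(\frac2\varepsilon+L\Big)\ ,\qquad
d_2=-\frac18u_cv\Big[\frac{3t+1}{t+1}\Big(\frac2\varepsilon+L\Big)+\frac{4(2t+1)}{t^2-1}\ln\frac{2t+1}{3}\Big]\ ,\nonumber\\
d_3&=-\frac14u_ev\,\frac{2+t}{1+t}\Big(\frac2\varepsilon-\ln\frac{2+t}{4t}\Big)\ ,\qquad
d_5=u_cv\Big(\frac2\varepsilon+1-3L\Big)\ ,\nonumber\\
d_6&=u_cv\Big[\frac2\varepsilon+1+\frac{2(h-l)-3(1+t)L}{t-1}\Big]\ .
\end{align}
The finite part of $d_1+d_2+d_5+d_6$ is $u_cv\,C(t)$.

{\em Diagrams 4, 7, 8.} Now $e$ is the color of $\sf B_1B_2$, and $m$ the color entering $\sf E$. The colorings are $(e,m,c)=(1,1,1),(1,2,1),(2,2,1),(1,1,2)$. For these we put $w=u_1^2,\,u_1y,\,y^2,\,x^2$ and $t=m/c=1,\rho,\rho,1/\rho$. The weight is $\frac14c^2(e+c)(m+c)w$, and
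\begin{align}
{\cal I}_4&=\frac{1}{2c(e+c)[c,m,c][c,c,c]}\ ,\qquad
{\cal I}_7=\frac{1}{2c(e+c)p^2[c,c,m][c,c,c]}\ ,\nonumber\\
{\cal I}_8&=\frac{1}{2c(e+c)p^2[m,c,c]}\Big\{\frac{1}{[c,c,c]}+\frac{1}{m+c}\Big\}\ .
\end{align}
In diagrams 8 and 9 the momentum $k$ runs through the lines that end at $\sf M_2$. We obtain
\begin{align}
d_4&=w\Big[\frac2\varepsilon+1+\frac{2(h+l)-3(1+t)L}{t-1}\Big]\ ,\qquad
d_7=2w\,\frac{t+1}{t-1}\Big[3L-\frac{h-l}{t}\Big]\ ,\nonumber\\
d_8&=w\Big[\frac2\varepsilon+1+\frac{2(h-l)-3(1+t)L}{t-1}\Big]\ .
\end{align}
The terms with $L$ cancel in the sum. Since $H=-h-l\,(t+1)/(t-1)$, its finite part is $wA(t)$.

{\em Diagram 9.} With the same meaning of $e$ and $m$, the colorings $(e,m,c)=(1,1,1),(1,2,1),(1,1,2),(2,1,2)$ have the weights $V_1^2$, $XY$, $V_1X$, $XY$. The integrand is
\begin{equation}
{\cal I}_9=\frac{1}{2c(e+m)(m+c)p^2[c,m,m]}\ .
\end{equation}
Summed over colorings, it gives
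\begin{equation}
d_9=u_1^2\Big(\frac2\varepsilon+1-3L\Big)+xy\Big(\frac2\varepsilon+K_+(1/\rho)\Big)+(u_1+y)x\Big(\frac2\varepsilon+K_+(\rho)\Big)\ .
\end{equation}

{\em Diagram 10.} Let $e,e'$ be the colors leaving $\sf B_1$. The weight is $V_1X$ for $(1,1)$, and $XY$ for each of $(1,2)$ and $(2,1)$. The two orderings of the mergings cancel the denominator of the state with four lines, so that
\begin{equation}
{\cal I}_{10}=\frac{1}{8ab(e+e')p^2({\bf p}+{\bf k})^2}\Big\{\frac{1}{[e,a,b]}+\frac{1}{[e',a,b]}\Big\}\ ,\qquad
d_{10}=(u_1+y)x\,\Theta(a,a,b)+xy\,\Theta(b,b,a)\ .
\end{equation}
Here $\Theta(a,a,b)=(1+1/\rho)[h(\rho)-l(\rho)]$, and $\Theta(b,b,a)$ follows from $\rho\to1/\rho$.

{\em Diagram 11.} Let $e$ and $e'$ be the colors of $\sf B_1B_2$ and $\sf B_2B_3$, and $m\neq c$ the color at $\sf M_1$. The colorings $(e,e',c)=(1,1,1),(2,1,1),(2,2,1),(1,1,2),(1,2,2)$ have the weights $V_1X$, $XY$, $V_2Y$, $V_1X$, $XY$. The same cancellation occurs, and
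\begin{align}
{\cal I}_{11}={}&\frac{1}{4ab(e+c)p^2[c,m,e']}\ ,\nonumber\\
d_{11}={}&(u_1+y)x\Big(\frac2\varepsilon+K_-(\rho)\Big)+u_2y\Big(\frac2\varepsilon+K_+(1/\rho)\Big)
+u_1x\Big(\frac2\varepsilon+K_+(\rho)\Big)+xy\Big(\frac2\varepsilon+K_-(1/\rho)\Big)\ .
\end{align}

To add the results, note that $K_++K_-+(1+1/t)(h-l)=B(t)$. Also, $K_+(t)$ plus the finite part of $d_3/(u_ev)$ at argument $1/t$ is $E(t)$. The coefficient of $u_1^2$ is $A(1)+C(1)+E(1)=\frac52$. The finite parts then sum to Eq.~(\ref{F12}), and the coefficients of $2/\varepsilon$ to Eq.~(\ref{R12}).

\section{One-loop renormalization of the THHG model}

Write all cubic terms as $\frac12V^i_{jk}\tilde n_in_jn_k-\frac12W_i^{jk}\tilde n_j\tilde n_kn_i$, with symmetric index pairs. The bubble and triangle diagrams require the counterterms
\begin{equation}
\frac1\varepsilon\Big[\tilde n_i(S_{ij}\partial_t-T_{ij}\nabla^2)n_j+\tfrac12{\cal V}^i_{jk}\tilde n_in_jn_k-\tfrac12{\cal W}^{jk}_i\tilde n_j\tilde n_kn_i\Big]\ ,
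\end{equation}
where
\begin{equation}
\begin{gathered}
S_{ij}=\sum_{m,n}\frac{V^i_{mn}W^{mn}_j}{(\lambda_m+\lambda_n)^2}\ ,\qquad
T_{ij}=\sum_{m,n}\frac{\lambda_m\lambda_nV^i_{mn}W^{mn}_j}{(\lambda_m+\lambda_n)^3}\ ,\\
{\cal V}^i_{jk}=2\sum_{m,n,n'}\frac{V^i_{mn}V^n_{n'j}W^{mn'}_k}{(\lambda_m+\lambda_n)(\lambda_m+\lambda_{n'})}+(j\leftrightarrow k)\ .
\end{gathered}
\end{equation}
The tensor ${\cal W}$ follows by exchanging $V$ and $W$. From Eq.~(\ref{THHG}) we read off $V^1_{12}=ub\xi/2$, $V^1_{22}=ub^3\varphi/a$, $W^{12}_2=\xi'/2a$ and $W_2^{11}=b\varphi'/a$. The sums give
\begin{equation}
\begin{gathered}
S_{12}=\frac{ub}{4a}(\eta+\eta')\ ,\qquad T_{12}=\frac{ub}{8a}(b\varphi+a\varphi'+4ab\,\xi\xi')\ ,\\
{\cal V}^1_{12}=\frac{u^2b}{4}\big[\xi(1+\xi+\xi')+2a\eta'\big]\ ,\qquad
{\cal V}^1_{22}=\frac{u^2b^3}{a}\Big[(1+\xi+\xi')\varphi+\xi\xi'+\frac{\xi\eta'}{2b}\Big]\ .
\end{gathered}
\end{equation}

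The off-diagonal bilinear counterterms are absorbed by letting the bare fields contain the combinations $\tilde n_2+P_{12}\tilde n_1/\varepsilon$ and $n_1+Q_{12}n_2/\varepsilon$. This requires
\begin{equation}
P_{12}+Q_{12}=S_{12}\ ,\qquad bP_{12}+aQ_{12}=T_{12}\ .
\end{equation}
The solution is $(P_{12},Q_{12})=(ub/a)(P,Q)$, with $P$ and $Q$ as in Eq.~(\ref{PQ}).

The naive dimension, the diagonal field renormalizations and the change of time unit are the same for both colors. Together they add a common multiple of $V$ to the flow of $V$. This multiple is fixed by the stationarity of the one-species couplings, for which ${\cal V}=uV$. Therefore
\begin{equation}
u\dot V^1_{12}=uV^1_{12}-{\cal V}^1_{12}+V_1Q_{12}\ ,\qquad
u\dot V^1_{22}=uV^1_{22}-{\cal V}^1_{22}+V_2P_{12}+2V^1_{12}Q_{12}\ .
\end{equation}
Inserting the expressions above gives Eq.~(\ref{THHGflow}).

\end{document}
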